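\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Dt}{\frac{\mathrm d}{\mathrm dt}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{known}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Electro-kinetic flows with measure data]
{Well-posedness, stability and non-uniqueness for electro-kinetic flows
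with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Navier-Stokes-Nernst-Planck-Poisson system in a bounded planar
domain, for any number of species with arbitrary valences and diffusivities.
The initial concentrations are arbitrary finite nonnegative measures, so the
initial free energy may be infinite. We prove that global solutions exist, are
strong for positive times, and converge exponentially to equilibrium, with
constants that depend on the data only through the masses and the kinetic
energy. The solution is unique if the measures have no atoms, or only small
ones. A condition on the atoms is necessary: if the ionic mobility is below the
hydrodynamic mobility, every sufficiently large point charge generates a
continuum of solutions, without external force and even from a fluid at rest.
\end{abstract}
\maketitle

\tableofcontents

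\section{Introduction}

Ions often enter a liquid in a strongly localized way. They may be injected
from a thin wire, released from a wall, or loaded into a channel as a narrow
band. The natural idealization of such an initial state is a measure. For
planar flows this is also the class singled out by the equations, since the mass
of each species is conserved and is invariant under the parabolic scaling. It is
therefore natural to ask whether finite masses and a finite kinetic energy are
enough to determine an electro-kinetic flow.

For regular data the planar theory is well developed. After the work of Choi and
Lui \cite{CL} without fluid and of Schmuck \cite{Schmuck} with equal
diffusivities, Bothe, Fischer and Saal \cite{BFS} proved global well-posedness
and exponential stability for arbitrary species. They take concentrations in
$H^1\cap L^\infty$ and sketch an extension to $L^2$. Other boundary conditions
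are treated, again for regular solutions, by Constantin and Ignatova \cite{CI}
and, as regards exponential decay, by Abdo \cite{Abdo}.

Less is known for rough data. On the whole plane there is a perturbative theory
in critical spaces, see e.g.\ \cite{DL}. The closest large-data result known to
us is due to J\"ungel, Nguyen and Sun \cite{JNS}. They prove uniqueness,
$L^2$-smoothing and exponential decay for data in $L\log L$, on the torus, with
equal diffusivities and without fluid.

Measure data are understood for two related equations. For the planar vorticity
equation, uniqueness was first shown for measures with small atomic part
\cite{GMO,Kato}. Gallagher and Gallay \cite{GG} later removed the smallness
assumption. For the Keller-Segel equation, Bedrossian and Masmoudi \cite{BM}
proved uniqueness of mild solutions whenever all atoms are below the critical
mass. Since like charges repel, one might expect uniqueness for all measures in
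the present system.

We extend the two-dimensional theorems of \cite{BFS} to measures and show that
this expectation is false. Existence and exponential stability hold for all
finite measures. Uniqueness holds when the atoms are small, and it fails for
large point charges. The reason is that the circular cloud into which a point
charge expands can be unstable to convection. The principle that an unstable
self-similar solution produces non-uniqueness is due to Jia and \v Sver\'ak
\cite{JS}. It was carried out for forced fluid equations by Vishik \cite{Vishik}
and by Albritton, Bru\'e and Colombo \cite{ABC,ABC2}, the last reference in
bounded domains; see \cite{LP} for the Keller-Segel system. Here there is no
force, and the instability is proved analytically.

The paper is arranged as follows. The model and the results are stated below.
Section~\ref{apriori} contains scale-invariant a priori estimates.
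Section~\ref{global} treats existence and uniqueness, and Section~\ref{asymp}
the long-time behaviour. Section~\ref{instab} proves the instability of the
expanding cloud, and Section~\ref{nonuni} deduces non-uniqueness.

\subsection{The mathematical model}

We use the model and the units of \cite{BFS}. Let $\Omega\subset\R^2$ be a
bounded smooth domain with outer normal $\nu$. Let $D_i>0$ and $z_i\in\R$ for
$i=1,\dots,N$, let $\ep,\tau>0$, and let $\xi\in H^{5/2}(\pa\Omega)$. Write $P$
for the Helmholtz projection onto $L^2_\sigma$, and $A$ for the Stokes operator
with no-slip condition. The velocity $u$, the concentrations
$c=(c_1,\dots,c_N)$ and the potential $\phi$ satisfy
\begin{equation}\tag{$P$}
\left.
\begin{aligned}
\pa_tu+Au+P(u\cdot\nabla)u&=-P(\rho\nabla\phi),\\
\pa_tc_i+\divv(c_iu-D_i\nabla c_i-D_iz_ic_i\nabla\phi)&=0&&\text{in }\Omega,\\
-\ep\Delta\phi&=\rho:=\textstyle\sum_jz_jc_j&&\text{in }\Omega,\\
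\pa_\nu c_i+z_ic_i\pa_\nu\phi=0,\qquad
\pa_\nu\phi+\tau\phi&=\xi&&\text{on }\pa\Omega.
\end{aligned}\right\}
\end{equation}

\subsection{Main results}

We write $\|\cdot\|_p$ for the norm of $L^p$ and
$H^1_{0,\sigma}=H^1_0\cap L^2_\sigma$. A \emph{strong solution} on $[t_0,T]$ is
a pair
\[
(u,c)\in H^1(t_0,T;L^2_\sigma\times L^2)\cap L^2(t_0,T;D(A)\times H^2)
\]
satisfying ($P$) almost everywhere. Constants may always depend on $\Omega$,
$\xi$ and the coefficients. They are called \emph{structural} if they depend on
nothing else. We use the following results of \cite{BFS} (Theorems 1.2 and 1.3
and Sections 3--5 of the arXiv version).

\begin{known}
For $u^0\in H^1_{0,\sigma}$ and $0\le c^0\in H^1\cap L^\infty$, problem ($P$)
has a unique global strong solution. Its concentrations are nonnegative and
bounded, and their masses $m_i$ are conserved. For given $m_i>0$ there is a
unique nonnegative steady state $(0,c^\infty)$. It lies in $H^2$, and each
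$c_i^\infty e^{z_i\phi^\infty}$ is a positive constant. The function
\[
\Psi=\frac12\|u\|_2^2+\sum_i\int_\Omega c_i\log\frac{c_i}{c_i^\infty}
+\frac12\int_\Omega(\rho-\rho^\infty)(\phi-\phi^\infty),
\]
whose three terms are nonnegative, is locally absolutely continuous, and
\begin{equation}\label{diss}
\Psi'=-\|\nabla u\|_2^2
-\sum_iD_i\int_\Omega\frac{|\nabla c_i+z_ic_i\nabla\phi|^2}{c_i}.
\end{equation}
\end{known}

Let $\MM_+$ be the set of $N$-tuples of finite nonnegative Borel measures on
$\overline\Omega$. Mass on the boundary is allowed. For $c^0\in\MM_+$ put
\[
m_i=c_i^0(\overline\Omega),\quad m=\sum_im_i,\quad I=\{i:z_i\ne0\},\quad
a=\max_{x\in\overline\Omega}\sum_{i\in I}c_i^0(\{x\}).
\]
Thus $a$ is the size of the largest atom of the charged species.

\begin{definition}\label{def}
A \emph{solution} with data $(u^0,c^0)\in L^2_\sigma\times\MM_+$ is a pair
$(u,c)$ with $c\ge0$ which is a strong solution on every compact subinterval of
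$(0,\infty)$, and for which $u(t)\rightharpoonup u^0$ in $L^2$ and
$c(t)\rightharpoonup^*c^0$ in $C(\overline\Omega)^*$ as $t\to0$.
\end{definition}

No energy inequality at $t=0$ and no rate of blow-up as $t\to0$ are assumed.

\begin{theorem}\label{thm_ex}
For all $(u^0,c^0)\in L^2_\sigma\times\MM_+$, problem ($P$) has a solution.
Every solution satisfies, for all $t>0$,
\[
\|c(t)\|_\infty\le C(1+t^{-1}),\quad
\|u(t)\|_2\le C(1+\|u^0\|_2),\quad
\|\nabla u(t)\|_2^2\le C'(1+t^{-1}).
\]
Here $C$ depends only on an upper bound for $m$, and $C'$ only on upper bounds
for $m$ and $\|u^0\|_2$.
\end{theorem}

The free energy, on which the estimates of \cite{BFS} rest, is not available
for these data. For the concentrations we replace it by an entropy truncated at
height $1/t$. The velocity needs a separate argument, because a point charge
releases an infinite amount of electrostatic energy. We show that the kinetic
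energy of the fluid nevertheless stays bounded.

\begin{theorem}\label{thm_uni}
There is a structural constant $\delta>0$ such that the solution is unique
whenever $am^3\le\delta$. In particular it is unique for all atom-free $c^0$,
such as $c^0\in L^1$, without any restriction on the size of $c^0$ or $u^0$.

If $am^3\le\delta$, $u^0_k\rightharpoonup u^0$ in $L^2_\sigma$ and
$c_k^0\rightharpoonup^*c^0$ in $\MM_+$, then any corresponding solutions satisfy
$(u_k,c_k)(t)\to(u,c)(t)$ in $L^2$ for every $t>0$.
\end{theorem}

\begin{theorem}\label{thm_conv}
Let $m_1,\dots,m_N>0$. There are $C,\omega>0$, depending only on these masses,
such that every solution with these masses satisfies
\[
\|u(t)\|_2+\|c(t)-c^\infty\|_2\le C(1+\|u^0\|_2)e^{-\omega t},\qquad t\ge1 .
\]
\end{theorem}

The last result shows that the condition on the atoms cannot be removed.

\begin{theorem}\label{thm_non}
Suppose that $z_1\ne0$ and
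\[
K:=\frac{\ep}{D_1^2z_1^2}>1 .
\]
There is a number $C_K$, depending only on $K$, with the following property.
Let $x_0\in\Omega$, $u^0\in H^1_{0,\sigma}$, $0\le c^r\in L^{4/3}(\Omega)^N$ and
\[
c^0=(M\delta_{x_0},0,\dots,0)+c^r,\qquad
M\ge C_K\,\frac{\ep}{z_1^2}\max\{1,D_1^{-1}\}.
\]
Then ($P$) has a continuum of distinct solutions with data $(u^0,c^0)$.
\end{theorem}

\begin{remark}
(a) Theorem~\ref{thm_non} includes the case $N=1$, $u^0=0$, $c^r=0$, $\xi=0$.

(b) Given any $M>0$ and $z_1\neq0$, its hypotheses hold for
$D_1=\sqrt{\ep/2}/|z_1|$ and small $\ep$. Hence $a=0$ is the only bound on the
atoms that gives uniqueness for all values of the coefficients.

(c) In physical units, $\sqrt K$ is the ratio of the hydrodynamic mobility
$(\text{permittivity}/\text{density})^{1/2}$ to the ionic mobility. This is a
standard parameter in electro-hydrodynamics. For typical small ions in water
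$K$ is of order $10^2$. Convective instability of a unipolar space charge
between electrodes is classical \cite{AM}.

(d) We do not decide uniqueness for large atoms when $K\le1$, or for atoms of
intermediate size. We also do not address large-data regularity for arbitrary
species in three dimensions; see \cite{CIL,Lee} for known cases.
\end{remark}

\section{A priori estimates}\label{apriori}

In this section $(u,c)$ is any solution in the sense of Definition~\ref{def}.
For almost every $t_0>0$, Theorem A applies with initial time $t_0$. So the
masses equal $m_i$, and $c$ is bounded away from $t=0$. This justifies the
computations below. Unless stated otherwise, $0<t\le1$, and $C$ may depend on an
upper bound for $m$.

We first collect some standard tools. The Gagliardo-Nirenberg inequalities give
\begin{equation}\label{GN}
\|f\|_4^2\le C\|f\|_2\|f\|_{H^1},\quad
\|f\|_2^2\le C\|f\|_1\|f\|_{H^1},\quad
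\|f\|_3^3\le C\|f\|_1\|f\|_{H^1}^2 .
\end{equation}
The first one also implies $\|f\|_3^3\le C\|f\|_2^2\|f\|_{H^1}$.

Split $\phi=\phi_1+\phi_2$, where $\phi_1$ is harmonic with Robin datum $\xi$.
Then $\nabla\phi_1$ is bounded, and $W^{2,4/3}$-regularity gives
\begin{equation}\label{field}
\|\nabla\phi_2\|_4\le C\|\rho\|_{4/3}\le C\|\rho\|_1^{1/2}\|\rho\|_2^{1/2}
\end{equation}
with structural $C$. A harmonic function with Robin datum in $L^2(\pa\Omega)$
lies in $H^{3/2}\subset L^\infty$. By duality,
$\|\phi_2\|_{L^2(\pa\Omega)}\le C\|\rho\|_1$. Hence $\pa_\nu\phi=\xi-\tau\phi$
is bounded in $L^2(\pa\Omega)$. Since the trace $H^1\to L^4(\pa\Omega)$ is
compact,
\begin{equation}\label{bdry}
\int_{\pa\Omega}f^2|\pa_\nu\phi|\le\theta\|\nabla f\|_2^2+C_\theta\|f\|_2^2
\qquad(\theta>0).
\end{equation}

We also use two facts about locally absolutely continuous functions
$y:(0,1]\to[0,\infty)$. For constants $b_1,b_2>0$,
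\begin{equation}\label{ode}
ty'\le b_1-b_2y^2\quad\Longrightarrow\quad y\le\sqrt{b_1/b_2},
\end{equation}
since otherwise $y$ would blow up backward at a finite value of $\log t$. For
functions $f,g\ge0$, Gronwall's inequality gives
\begin{equation}\label{gron}
y'\le gy+f\quad\Longrightarrow\quad
y(t)\le\Big(\frac2t\int_{t/2}^ty+\int_{t/2}^tf\Big)\exp\int_{t/2}^tg .
\end{equation}

The next lemma truncates a well-known entropy identity, which is also used in
\cite{JNS}. Truncated entropies appear in the regularity theory of
reaction-diffusion systems \cite{GV}.

\begin{lemma}\label{lem_ent}
We have $\int_{t/2}^t\|c(s)\|_2^2\,ds\le C$.
\end{lemma}

\begin{proof}
Let $k=1/t$ and
\[
\beta_i=(c_i+k)\log\Big(1+\frac{c_i}k\Big)-c_i,\quad
\ell_i=k\log\Big(1+\frac{c_i}k\Big),\quad v_i=\sqrt{c_i+k}-\sqrt k .
\]
By homogeneity, the following elementary inequalities need only be checked for
$k=1$:
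\begin{equation}\label{elem}
v_i^2\le c_i,\quad \ell_i^2\le kc_i,\quad 0\le c_i-\ell_i\le2v_i^2,\quad
0\le\beta_i\le3v_i^2+2k^{-1/2}v_i^3 .
\end{equation}
Test the equation for $c_i$ with $\log(1+c_i/k)$. The convection term vanishes,
and the time dependence of $k$ contributes $k\int(c_i-\ell_i)\le km_i$. Thus
\[
\frac1{D_i}\Dt\int_\Omega\beta_i+4\|\nabla v_i\|_2^2
\le Ck-z_i\int_\Omega\nabla(c_i-\ell_i)\cdot\nabla\phi .
\]
Sum over $i$ and integrate by parts. The last terms become
\[
-\frac1\ep\int_\Omega\rho\Big(\rho-\sum_iz_i\ell_i\Big)
-\sum_iz_i\int_{\pa\Omega}(c_i-\ell_i)\pa_\nu\phi .
\]
The volume term is at most $\frac1{4\ep}\|\sum_iz_i\ell_i\|_2^2\le Ck$. The
boundary term is controlled by \eqref{elem} and \eqref{bdry}. Hence
$H=\sum_iD_i^{-1}\int\beta_i$ and $J=\sum_i\|\nabla v_i\|_2^2$ satisfy
\begin{equation}\label{HJ}
H'+J\le C/t .
\end{equation}
By \eqref{elem} and \eqref{GN}, $H\le C+C\sqrt{tJ}$. So $tH'\le C-H^2/C$, and
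\eqref{ode} gives $H\le C$. Integrating \eqref{HJ} now yields
$\int_{t/2}^tJ\le C$. Finally $c_i=v_i^2+2\sqrt k\,v_i$, so
$\|c\|_2^2\le C(J+1/t)$ by \eqref{GN}.
\end{proof}

\begin{lemma}\label{lem_c}
We have $\|\nabla\phi(t)\|_4\le Ct^{-1/4}$ and $\|c(t)\|_\infty\le C/t$.
\end{lemma}

\begin{proof}
Let $y=\sum_{i\in I}\|c_i\|_2^2$ and $D_*=\min_iD_i$. Test with $c_i$, write
$c_i\nabla c_i=\frac12\nabla c_i^2$ in the drift term, integrate by parts and
use \eqref{bdry}. This gives
\begin{equation}\label{L2}
y'+D_*\sum_{i\in I}\|\nabla c_i\|_2^2\le C_0\sum_{i\in I}\|c_i\|_3^3+Cy,
\end{equation}
where $C_0$ is structural. By \eqref{GN}, $y'\le C(y+1)y$. Lemma~\ref{lem_ent}
and \eqref{gron} imply $y\le C/t$. The first claim follows from \eqref{field}.

The second follows by Moser iteration. Let $m_i>0$, $p\ge2$ and $w=c_i^{p/2}$.
Then
\[
\Dt\|w\|_2^2+2D_i\|\nabla w\|_2^2
\le Cp\,\|\nabla\phi\|_4\|w\|_4\|\nabla w\|_2 ,
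\]
and therefore, by \eqref{GN} and Young's inequality,
\begin{equation}\label{moser}
\Dt\|w\|_2^2+D_i\|w\|_{H^1}^2\le Cp^4t^{-1}\|w\|_2^2 .
\end{equation}
Put $y_p=t^{p-1}\|c_i\|_p^p$ and $b_p=\sup_{(0,1]}y_p$. If $b_{p/2}<\infty$,
the second inequality in \eqref{GN} turns \eqref{moser} into
\[
ty_p'\le Cp^4y_p-y_p^2/(Cb_{p/2}^2).
\]
By Young's inequality and \eqref{ode}, $b_p\le Cp^4b_{p/2}^2$. Since $b_1=m_i$,
the numbers $b_p^{1/p}$ are bounded along $p=2^j$. Let $j\to\infty$.
\end{proof}

We turn to the velocity. For all $t>0$ the Stokes semigroup satisfies
\begin{gather}
\|e^{-tA}P\divv F\|_2+t^{1/4}\|e^{-tA}P\divv F\|_4\le Ct^{-1/2}\|F\|_2,
\label{S1}\\
\|e^{-tA}P\divv F\|_2\le Ct^{-1}\|F\|_1,\qquad
\|v-e^{-tA}v\|_2\le\sqrt t\,\|\nabla v\|_2,\label{S2}
\end{gather}
with structural $C$ and $v\in H^1_{0,\sigma}$. These follow from the spectral
theorem, \eqref{GN} and Stokes regularity \cite{Sohr}. For the first bound in
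\eqref{S2}, argue by duality with Agmon's inequality in the form
$\|\nabla v\|_\infty^2\le C\|A^{1/2}v\|_2\|A^{3/2}v\|_2$.

Put $G=\ep\nabla\phi\otimes\nabla\phi$, so that $-P(\rho\nabla\phi)=P\divv G$.
The energy identity and Lemma~\ref{lem_c} give
\begin{equation}\label{energy}
\Dt\|u\|_2^2+\|\nabla u\|_2^2\le\|G\|_2^2\le C_1/t .
\end{equation}
The right-hand side is not integrable at $t=0$. We compensate for this by
splitting frequencies, in the spirit of Schonbek \cite{Schonbek}.

\begin{lemma}\label{lem_u}
We have $\|u(t)\|_2\le C(1+\|u^0\|_2)$ and $\|\nabla u(t)\|_2^2\le C'/t$.
\end{lemma}

\begin{proof}
Since $u(t)$ converges weakly as $t\to0$, the number $U=\sup_{(0,1]}\|u\|_2$ is
finite. Write Duhamel's formula from time $t_0$ and let $t_0\to0$. For every
$\La>0$ we obtain
\begin{equation}\label{low}
e^{-\La tA}u(t)=e^{-(1+\La)tA}u^0
+\int_0^te^{-(t-s+\La t)A}P\divv(G-u\otimes u)\,ds .
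\end{equation}
By \eqref{S1} and \eqref{S2} there is $C_2\ge1$ with
\[
\|u(t)\|_2\le\sqrt{\La t}\,\|\nabla u(t)\|_2+\|u^0\|_2
+C_2(\La^{-1/2}+U^2\La^{-1}).
\]
Suppose that $U\ge8(\|u^0\|_2+C_2)$ and $U\ge128C_2(C_1+1)$. Choose
$\La=8C_2U$. Then $\|u\|_2\le\sqrt{\La t}\,\|\nabla u\|_2+U/4$. At all times
with $\|u\|_2\ge U/2$ it follows that
\[
t\|\nabla u\|_2^2\ge\frac{U^2}{16\La}\ge C_1+1,\qquad\text{hence}\qquad
t\,\Dt\|u\|_2^2\le-1 .
\]
Start at a time where $\|u\|_2>U/2$ and go backward. The norm stays above $U/2$
and tends to infinity as $t\to0$. This contradicts $U<\infty$ and proves the
first claim.

Now \eqref{energy} gives $\int_{t/2}^t\|\nabla u\|_2^2\le C'$. Also
$\|\rho\nabla\phi\|_2\le\|\rho\|_4\|\nabla\phi\|_4\le C/t$. Testing with $Au$
yields
\[
\Dt\|\nabla u\|_2^2\le C\|u\|_2^2\|\nabla u\|_2^4+Ct^{-2},
\]
and \eqref{gron} finishes the proof.
\end{proof}

\section{Global well-posedness for measure data}\label{global}

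We use an integral equation with time-weighted norms, as in \cite{GMO,Kato}.
Write $W=(u,c)$, $Y=L^4\times L^{4/3}$ and
\[
S(t)=(e^{-tA}P,e^{tD_1\Delta},\dots,e^{tD_N\Delta}),
\]
where $\Delta$ is the Neumann Laplacian. The operator $e^{t\Delta}\divv$ is
defined as the adjoint of $-\nabla e^{t\Delta}$. On bounded time intervals,
\[
\|e^{t\Delta}\divv F\|_p\le Ct^{1/p-3/2}\|F\|_1,\qquad p\in\{1,4/3\},
\]
by duality from the gradient estimates in \cite[Lemma 1.3]{Winkler}. For
triples $Z=(u,c,e)$ and $Z'=(u',c',e')$ in $Y\times L^4$ put
\[
F(Z,Z')=\big(\ep\,e\otimes e'-u\otimes u',\ (c_i(D_iz_ie'-u'))_{i}\big).
\]
This is a bounded bilinear map into $L^2\times L^1$. Let
$\DD F(t)=\int_0^tS(t-s)\divv F(s)\,ds$. For $\gamma\ge0$, on bounded time
intervals,
\begin{equation}\label{duh}
\|F(s)\|_{L^2\times L^1}\le s^{\gamma-1/2}\ \Longrightarrow\
t^{1/4}\|\DD F(t)\|_Y+\|\DD F(t)\|_{L^2\times L^1}\le Ct^\gamma .
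\end{equation}

A \emph{mild solution} on $(0,T]$ is a function $W\in C((0,T];Y)$ such that
$t^{1/4}\|W(t)\|_Y$ is bounded and
\begin{equation}\label{mild}
W=S(\cdot)W^0+\DD F(Z,Z),\qquad Z=(W,\nabla\phi).
\end{equation}
No sign condition is imposed. By Lemmas~\ref{lem_c} and \ref{lem_u}, every
solution is mild: start Duhamel's formula at $t_0$ and let $t_0\to0$.

Conversely, a mild solution attains its data in the sense of
Definition~\ref{def}. Indeed, $\DD F(Z,Z)$ is bounded in $L^2\times L^1$, and
its pairing with a Stokes or Neumann eigenfunction is $O(\sqrt t)$. These
eigenfunctions span dense subspaces of $L^2_\sigma$ and $C(\overline\Omega)$.

\begin{lemma}\label{lem_kato}
There is a structural $\eta_0>0$ such that, for given data, at most one mild
solution satisfies
\begin{equation}\label{small}
\limsup_{t\to0}t^{1/4}\Big(\|u(t)\|_4+\sum_{i\in I}\|c_i(t)\|_{4/3}\Big)
\le\eta_0 .
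\end{equation}
\end{lemma}

\begin{proof}
The velocity and the charged species form a closed subsystem. Let $X$ be the
supremum over $(0,T_1]$ of $t^{1/4}$ times the $Y$-norm of the difference of two
solutions of this subsystem. For small $T_1$, \eqref{field} and \eqref{duh} give
$X\le C(\eta_0+T_1^{1/4})X$. Hence $X=0$ if $\eta_0$ and $T_1$ are small. The
same estimate then applies to the linear equations of the neutral species. After
time $T_1$ both solutions are bounded in $Y$, and the singular Gronwall
inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_ex}]
Lemmas~\ref{lem_c} and \ref{lem_u} give the bounds for $t\le1$. The bound for
$c$ extends to $t\ge1$ by translation in time. Then $\|G\|_2\le C$ for $t\ge1$,
so \eqref{energy} and Poincar\'e's inequality bound $\|u\|_2$. Another
translation bounds $\|\nabla u\|_2$.

Next let $W_k$ be solutions whose data converge weakly to $W^0=(u^0,c^0)$. Such
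a sequence exists by Theorem A and smooth approximation of the data. On every
$[t_0,T]\subset(0,\infty)$, the sequence $u_k$ is bounded in $L^\infty(H^1)$. By
\eqref{moser}, $c_k$ is bounded in $L^\infty(L^\infty)\cap L^2(H^1)$. The
equations then bound $\pa_tW_k$ in $L^2((H^1_{0,\sigma}\times H^1)^*)$. By the
Aubin-Lions lemma, a subsequence converges in $Y$ for almost every $t$.

Since $t^{1/4}\|W_k(t)\|_Y$ is uniformly bounded on $(0,T]$, dominated
convergence shows that the right-hand side of \eqref{mild} converges in $Y$ for
every $t>0$. So the subsequence converges for every $t>0$ to a mild solution $W$
with $c\ge0$. For almost every $t_0$ we have
$W(t_0)\in H^1_{0,\sigma}\times(H^1\cap L^\infty)$. By Lemma~\ref{lem_kato},
$W$ coincides after such a time with the strong solution of Theorem A. Hence $W$
is a solution.
\end{proof}

For uniqueness we must show that \emph{every} solution satisfies \eqref{small}.
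We begin with the concentrations. The localization used here is familiar from
chemotaxis, cf.\ \cite{NSS}.

\begin{lemma}\label{lem_atoms}
There are structural $a_0,C>0$ such that, if $a<a_0$, every solution satisfies
\[
\limsup_{t\to0}t^{1/4}\sum_{i\in I}\|c_i(t)\|_{4/3}\le C(am^3)^{1/4}.
\]
\end{lemma}

\begin{proof}
Fix $a'\in(a,a_0)$. By compactness there is $r>0$ such that every closed disc of
radius $r$ has $\sum_{i\in I}c_i^0$-measure less than $a'$. Take a finite smooth
partition of unity $(\chi_j)$ on $\overline\Omega$, subordinate to such discs,
with at most four nonzero members at any point. By weak-$*$ convergence,
$\|\chi_jc_i(t)\|_1\le a'$ for all $j$, all $i\in I$ and small $t$. The third
inequality in \eqref{GN} gives
\[
\|c_i\|_3^3\le16\sum_j\|\chi_jc_i\|_3^3
\le C_\Omega a'\|\nabla c_i\|_2^2+C_r\|c_i\|_2^2 .
\]
Choose $a_0=D_*/(2C_0C_\Omega)$. Since $y^2\le m\sum_{i\in I}\|c_i\|_3^3$,
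inequality \eqref{L2} implies, for small $t$,
\[
y'\le-\frac{D_*}{2C_\Omega a'm}\,y^2+C(r,a',m)\,y .
\]
Thus $\limsup_{t\to0}ty\le2C_\Omega a'm/D_*$. Let $a'\to a$ and interpolate
with $L^1$.
\end{proof}

\begin{lemma}\label{lem_usmall}
There are structural $\eta_1\in(0,1]$ and $C$ with the following property. If
$0<\eta\le\eta_1$ and a solution satisfies $\sqrt t\,\|G(t)\|_2\le\eta$ for
small $t$, then $\limsup_{t\to0}t^{1/4}\|u(t)\|_4\le C\eta$.
\end{lemma}

\begin{proof}
All named constants in this proof are structural.

\emph{Step 1.} We show that $\zeta:=\limsup_{t\to0}\|u(t)-u^0\|_2\le C\eta$.
We may assume $\zeta\ge\eta$. Choose $b\in L^\infty$ with
$\|u^0-b\|_2\le\zeta/2$. For small $t$, the tensor $u\otimes u$ is the sum of
$(u-b)\otimes(u-b)$, whose $L^1$-norm is at most $4\zeta^2$, and a term that
is bounded in $L^2$. For fixed $\La$, \eqref{low} therefore gives
\[
\|u(t)-u^0\|_2\le\sqrt{\La t}\,\|\nabla u(t)\|_2
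+C(\eta\La^{-1/2}+\zeta^2\La^{-1})+o(1).
\]
Take $\La=C_3(1+\zeta)$, with $C_3$ so large that the middle term is at most
$\zeta/8$. By weak convergence,
\[
q(t):=\|u(t)\|_2^2-\|u^0\|_2^2=\|u(t)-u^0\|_2^2+o(1).
\]
So for small $t$, the inequality $q(t)\ge\zeta^2/2$ implies
$t\|\nabla u\|_2^2\ge\zeta^2/(16\La)$.

Suppose that $\zeta^2\ge32\La\eta^2$. Then \eqref{energy} gives
$tq'\le-\eta^2$ at such times. Since $\limsup_{t\to0}q=\zeta^2$, the backward
argument of Lemma~\ref{lem_u} shows $q\to\infty$ as $t\to0$, which is
impossible. Hence $\zeta^2<32C_3(1+\zeta)\eta^2$, and so $\zeta\le C\eta$.

\emph{Step 2.} For small $t$, Step 1 and \eqref{energy} give
\[
\int_{t/2}^t\|\nabla u\|_2^2\le q(t/2)-q(t)+\eta^2\le C\eta^2 .
\]
Pick $t'\in(t/2,t)$ with $t\|\nabla u(t')\|_2^2\le C\eta^2$. Fix
$b\in H^1_{0,\sigma}$ with $\|u^0-b\|_2\le\eta$. For small $t$ and all $s\ge0$,
\[
\|e^{-sA}u(t')\|_4
\le C\|u(t')-b\|_2^{1/2}\|\nabla(u(t')-b)\|_2^{1/2}+C\|\nabla b\|_2
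\le C\eta t^{-1/4}.
\]
The function $X(s)=t^{1/4}\max_{[t',s]}\|u\|_4$ is continuous on $[t',t]$, and
$X(t')\le C\eta$. Duhamel's formula from $t'$ and \eqref{S1} give
$X\le C\eta+CX^2$. If $\eta_1$ is small, continuity yields $X(t)\le2C\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_uni}]
Since $a\le m$, we have $a\le\delta^{1/4}<a_0$ for small $\delta$. By
Lemma~\ref{lem_atoms} and \eqref{field}, Lemma~\ref{lem_usmall} applies with
$\eta=C\delta^{1/2}$. If $\delta$ is small, every solution therefore satisfies
\eqref{small}, and Lemma~\ref{lem_kato} gives uniqueness. The compactness
argument in the proof of Theorem~\ref{thm_ex} then shows $W_k(t)\to W(t)$ in
$Y$. The uniform bound on $\|c_k(t)\|_\infty$ gives convergence in $L^2$.
\end{proof}

\section{Asymptotic behaviour}\label{asymp}

We compare $c$ with the Boltzmann state of its own potential. This argument is
known, see \cite[Section 3]{Abdo}. What Theorem~\ref{thm_ex} adds is the
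uniformity of the constants.

\begin{proof}[Proof of Theorem~\ref{thm_conv}]
Let $t\ge1$. By Theorem~\ref{thm_ex}, $c$ and $\phi$ are bounded in terms of the
masses, and $\Psi(1)\le C(1+\|u^0\|_2)^2$. Put
$\hat c_i=m_ie^{-z_i\phi}/\int_\Omega e^{-z_i\phi}$. The logarithmic Sobolev
inequality on $\Omega$ is stable under bounded changes of the potential
\cite{HS}. Hence
\[
\int_\Omega c_i\log\frac{c_i}{\hat c_i}
\le C\int_\Omega\frac{|\nabla c_i+z_ic_i\nabla\phi|^2}{c_i}.
\]
With $f=\phi-\phi^\infty$, Jensen's inequality gives
\[
\log\frac{c_i^\infty}{\hat c_i}
=z_if+\log\Big(\frac1{m_i}\int_\Omega c_i^\infty e^{-z_if}\Big)
\ge z_if-\frac{z_i}{m_i}\int_\Omega c_i^\infty f .
\]
Multiplying by $c_i$, integrating and summing, we find
\[
\sum_i\int_\Omega c_i\log\frac{c_i}{\hat c_i}
\ge\sum_i\int_\Omega c_i\log\frac{c_i}{c_i^\infty}
+\int_\Omega(\rho-\rho^\infty)f\ge\Psi-\frac12\|u\|_2^2 .
\]
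Now \eqref{diss} and Poincar\'e's inequality imply $\Psi'\le-2\omega\Psi$.
Finally,
$\|c_i-c_i^\infty\|_2^2\le C\|\sqrt{c_i}-\sqrt{c_i^\infty}\|_2^2\le C\Psi$.
\end{proof}

\section{Instability of an expanding point charge}\label{instab}

In this section we work in $\R^2$ with the first species only, and $P$ is the
Helmholtz projection of the plane. In the variables $n=D_1z_1^2c_1/\ep$ and
$\psi=D_1z_1\phi$, the equations are
\begin{equation}\label{plane}
\begin{gathered}
\pa_tn=\divv(D_1\nabla n+n\nabla\psi-nu),\qquad-\Delta\psi=n,\\
\pa_tu=\Delta u+P\divv(K\nabla\psi\otimes\nabla\psi-u\otimes u).
\end{gathered}
\end{equation}
Define $R$, two small parameters and a similarity variable by
\begin{equation}\label{param}
\pi R^2=\frac{D_1z_1^2M}{\ep},\qquad h=\frac{D_1}{R^2},\qquad
\tilde h=\frac1{R^2},\qquad y=\frac{x}{R\sqrt t}.
\end{equation}
Let $(r,\theta)$ be the polar coordinates of $y$, let $B$ be the unit disc, and
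let $\nabla^\perp=(-\pa_2,\pa_1)$.

\begin{lemma}\label{lem_Q}
For each $h>0$ there is a smooth, radially decreasing function $Q$ with
$0<Q<1$ and $\int Q=\pi$, whose Newtonian potential $\Phi$ satisfies
\begin{equation}\label{Q}
h\nabla\log Q+\nabla\Phi+y/2=0 .
\end{equation}
Moreover, $Q(r)\le e^{-(r-1)^2/(4h)}$ for $r\ge1$. As $h\to0$, $Q\to1_B$ locally
uniformly off $\pa B$.
\end{lemma}

\begin{proof}
For $b\in(0,1)$ solve the radial equation $h\Delta w=e^w-1$ with $w(0)=\log b$
and $w'(0)=0$. Then
\begin{equation}\label{w}
hrw'=\int_0^rse^{w(s)}\,ds-\frac{r^2}2 .
\end{equation}
So $w$ is global and decreasing, and $w\le\log b-(1-b)r^2/(4h)$. The mass of
$e^w$ depends continuously on $b$. It tends to $0$ as $b\to0$, and to $\infty$
as $b\to1$ because then $w\to0$ locally uniformly. Choose $b$ such that $Q=e^w$
has mass $\pi$.

Equation \eqref{w} is \eqref{Q}. For $r\ge1$ it gives $hw'\le-(r-1)/2$, which is
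the Gaussian bound. Thus $\int_B(1-Q)=\int_{\R^2\setminus B}Q\to0$, and
monotonicity gives the last claim.
\end{proof}

A radial force is a gradient. Hence $\bar n=t^{-1}Q(y)$, $\bar u=0$ solves
\eqref{plane}, with initial value corresponding to $c_1=M\delta_0$. We look for
a solution of the linearized equations of the form
\begin{equation}\label{mode}
u'=Rt^{\la-1/2}v(y),\qquad n'=t^{\la-1}n(y),\qquad
\psi'=R^2t^\la\psi(y),\qquad\la>0 .
\end{equation}
From now on $n$ and $\psi$ denote these profiles. Put $\mu=hn/Q+\psi$. By
\eqref{Q},
\begin{equation}\label{mu}
Q\nabla\mu=h\nabla n+n(\nabla\Phi+y/2)+Q\nabla\psi .
\end{equation}
The linearized concentration equation therefore reads
\begin{equation}\label{lin_n}
\la n=\divv\big(Q(\nabla\mu-v)\big),\qquad-\Delta\psi=n .
\end{equation}
The linearized force is $Rt^{\la-3/2}g(y)$, where
$g=-KP(n\nabla\Phi+Q\nabla\psi)$. Since
$\curl(yn)=-\pa_\theta n=\Delta\pa_\theta\psi$, we have
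$P(yn)=\nabla^\perp\pa_\theta\psi$. So \eqref{mu} gives
\begin{equation}\label{g}
g=K\big(\tfrac12\nabla^\perp\pa_\theta\psi-P(Q\nabla\mu)\big).
\end{equation}
The linearized momentum equation with zero initial value becomes
\begin{equation}\label{lin_v}
v=\int_0^1s^{\la-3/2}e^{\tilde h(1-s)\Delta}\big[g(\cdot/\sqrt s)\big]\,ds .
\end{equation}
The right-hand side has $L^2$-norm at most $\|g\|_2/\la$. It also lies in $L^4$,
by the $L^2$-$L^4$ bound for the heat semigroup.

Fix an integer $l\ge2$ with $K(l-1)>l$. We consider scalar functions of the form
$f(r)\cos l\theta$, and velocities in
\[
\HH=\{v=\nabla^\perp(\chi(r)\sin l\theta):\ v\in L^2(\R^2)\}.
\]
For such scalar functions, and likewise with $\sin l\theta$, polar coordinates
give
\begin{equation}\label{hardy}
\big\||y|^{-1}f\big\|_2\le\|\nabla f\|_2,\qquad
|f(r)|^2\le C\int_{|y|<r}|\nabla f|^2 .
\end{equation}
Thus for $n\in L^2(Q^{-1}dy)$ of this form, $\psi=(-\Delta)^{-1}n$ is bounded
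and $\int n\psi=\|\nabla\psi\|_2^2$. The map $n\mapsto\mu$ is then a symmetric,
coercive isomorphism from $L^2(Q^{-1}dy)$ onto its dual $L^2(Q\,dy)$, within the
chosen angular mode. Apply the Lax-Milgram lemma to the unknown
$\mu\in H^1(Q\,dy)$. It shows that \eqref{lin_n} has a unique weak solution for
each $v\in\HH$, and that
\begin{equation}\label{id}
\la h\int\frac{n^2}Q+\la\|\nabla\psi\|_2^2+\|\sqrt Q\,\nabla\mu\|_2^2
=\int Qv\cdot\nabla\mu .
\end{equation}

Define $\TT(\la)v$ as the right-hand side of \eqref{lin_v}, with $g$ given by
\eqref{g}. Then $\TT(\la)$ is a bounded operator on $\HH$, norm-continuous in
$\la>0$. We need a value of $\la$ for which it has the eigenvalue $1$. Put
\[
\alpha(v)=-l\chi(1),\qquad f_l(r)=\min\{r^l,r^{-l}\},\qquad
v_*=-l^{-1}\nabla^\perp(f_l\sin l\theta).
\]
The functional $\alpha$ is bounded on $\HH$ by \eqref{hardy}. The radial
component of $v$ on $\pa B$ is $\alpha(v)\cos l\theta$, and $\alpha(v_*)=1$.

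\begin{lemma}\label{lem_T}
As $h,\tilde h\to0$, the operators $\TT(\la)$ converge in norm, locally
uniformly in $\la>0$, to the rank-one operator
\[
\TT_0(\la)v=\alpha(v)\,\frac{K(l-1)}{2(2\la+1)}
\int_0^1s^{\la-3/2}v_*(\cdot/\sqrt s)\,ds .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the kernel of $\alpha$.} If $\chi(1)=0$, the Cauchy-Schwarz
inequality and \eqref{hardy} give
\[
|\chi(r)|\le C\|v\|_2\min\{1,|\log r|^{1/2}\}.
\]
Since $Q$ is decreasing, \eqref{hardy} also gives
$\sqrt{Q(r)}\,|\mu(r)|\le C\|\sqrt Q\,\nabla\mu\|_2$. Integrating by parts in
$r$, we obtain
\[
\Big|\int Qv\cdot\nabla\mu\Big|=l\pi\Big|\int_0^\infty Q'\chi\mu\,dr\Big|
\le C\gamma_h\|v\|_2\|\sqrt Q\,\nabla\mu\|_2,
\]
where
\[
\gamma_h=\int_0^\infty\min\{1,|\log r|^{1/2}\}\,|(\sqrt Q)'|\,dr .
\]
By Lemma~\ref{lem_Q}, the measure $|(\sqrt Q)'|\,dr$ has mass at most one and
concentrates at $r=1$. So $\gamma_h\to0$. Now \eqref{id} and \eqref{g} yield
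$\|\TT(\la)v\|_2\le C\gamma_h\|v\|_2$, locally uniformly in $\la$.

\emph{Step 2: the vector $v_*$.} Let $v=v_*$, and take any sequence with
$h,\tilde h\to0$ and $\la_h\to\la>0$. By \eqref{id}, along a subsequence,
$\nabla\psi_h\rightharpoonup\nabla\psi$ and
$\sqrt Q\,\nabla\mu_h\rightharpoonup\Xi$ in $L^2$. Also
$\|\sqrt Q(\mu_h-\psi_h)\|_2=O(\sqrt h)$. Since $Q\to1$ locally uniformly in
$B$, it follows that $\Xi=\nabla\psi$ in $B$.

As $\sqrt Q\to1_B$ boundedly almost everywhere, we can pass to the limit in
\eqref{lin_n}. By density,
\begin{equation}\label{limit}
\la\int_{\R^2}\nabla\psi\cdot\nabla f+\int_B\nabla\psi\cdot\nabla f
=\int_Bv_*\cdot\nabla f
\end{equation}
for all $f$ in the chosen mode with $\nabla f\in L^2$. Taking $f=\psi$, we see
that the right-hand side of \eqref{id} tends to
$\la\|\nabla\psi\|_2^2+\|\nabla\psi\|_{L^2(B)}^2$. Together with weak lower
semicontinuity, this forces strong convergence:
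\[
\nabla\psi_h\to\nabla\psi,\qquad Q\nabla\mu_h\to1_B\nabla\psi
\qquad\text{in }L^2 .
\]

The field $v_*$ equals $l^{-1}\nabla(f_l\cos l\theta)$ in $B$, and the negative
of this outside $B$. Hence $P(1_Bv_*)=v_*/2$. For $\psi=bf_l\cos l\theta$, the
three integrals in \eqref{limit} equal $2lb$, $lb$ and $1$ times
$\int_{\pa B}f\cos l\theta$. So the unique solution of \eqref{limit} has this
form, with $b=1/(l(2\la+1))$. In particular the whole sequence converges.
Finally $\nabla^\perp\pa_\theta\psi=l^2bv_*$ and $P(1_B\nabla\psi)=lbv_*/2$,
whence
\[
g\to\frac K2(l^2-l)\,b\,v_*=\frac{K(l-1)}{2(2\la+1)}\,v_*
\qquad\text{in }L^2 .
\]
Dominated convergence in \eqref{lin_v} gives $\TT(\la_h)v_*\to\TT_0(\la)v_*$.
Since $\HH=\ker\alpha\oplus\R v_*$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop_inst}
Let $K>1$. There is $h_0=h_0(K)>0$ such that, for $h,\tilde h\le h_0$, the
system \eqref{lin_n}--\eqref{lin_v} has a solution with $\la>0$ and
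$0\ne v\in\HH$.
\end{proposition}

\begin{proof}
For $s\le1$ we have $\alpha(v_*(\cdot/\sqrt s))=s^{(l+1)/2}$. The only nonzero
eigenvalue of $\TT_0(\la)$ is therefore
\[
\Gamma(\la)=\frac{K(l-1)}{(2\la+1)(2\la+l)},
\]
and it is algebraically simple. By the choice of $l$, $\Gamma(0)>1$. So there
are $0<\la_1<\la_2$ with $\Gamma(\la_1)>1>\Gamma(\la_2)$.

Let $h,\tilde h$ be small and $\la\in[\la_1,\la_2]$. By Lemma~\ref{lem_T},
$\TT(\la)$ has exactly one eigenvalue near $\Gamma(\la)$. This eigenvalue is
simple, hence real, and it is continuous in $\la$. By the intermediate value
theorem it equals $1$ for some $\la\in(\la_1,\la_2)$.
\end{proof}

\section{Non-uniqueness}\label{nonuni}

We now assume the hypotheses of Theorem~\ref{thm_non}, with $x_0=0$ and
$C_K=\pi/h_0(K)$. By \eqref{param}, Proposition~\ref{prop_inst} applies.
Constants may depend on all data, but not on the time $T\le1$ chosen below.

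In this section $Y$ is taken over $\R^2$. Let $S_0$ and $\DD_0$ be the
whole-plane versions of $S$ and $\DD$. They also satisfy \eqref{duh}. For
$c\in L^{4/3}(\R^2)^N$, let $E_0c$ be the gradient of the Newtonian potential of
$\rho/\ep$, and let $Ec=\nabla\phi_2$. The operators $S$, $\DD$ and $E$ act on
restrictions to $\Omega$. Their values, and $\nabla\phi_1$, are extended by
zero. Both $E$ and $E_0$ are bounded from $L^{4/3}$ to $L^4$. For
$V=(u_V,c_V)\in Y$ put $Z_V=(V,E_0c_V)$.

Let $\bar W=(0,\bar c)$ be the self-similar solution of Section~\ref{instab} in
the original variables, with $\bar c_i=0$ for $i\ge2$. Write
$\bar Z=(\bar W,\bar e)$ with $\bar e=E_0\bar c$, and let $\bar W^0$ be the
initial value of $\bar W$. Then
\begin{equation}\label{barW}
\bar W=S_0(\cdot)\bar W^0+\DD_0F(\bar Z,\bar Z).
\end{equation}
Fix $d>0$ such that the disc $B_{3d}=\{|x|<3d\}$ has its closure in $\Omega$. By
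scaling, Lemma~\ref{lem_Q} and $|\bar e|\le C/|x|$, we have for $t\le1$
\begin{equation}\label{barZ}
\begin{gathered}
\|\bar Z\|_{Y\times L^4}\le Ct^{-1/4},\qquad
\|1_{\R^2\setminus B_d}\bar Z\|_{Y\times L^4}\le C,\\
\|\bar c\|_1=M,\qquad
\|\bar e\|_{L^2(B_d)}\le C\|\bar e\|_{8/3}\le Ct^{-1/8}.
\end{gathered}
\end{equation}

For $\kappa>0$ let $X_T$ be the space of $V\in C((0,T];Y)$ with finite norm
\[
\|V\|_{X_T}=\sup_{0<t\le T}(t/T)^{-\kappa}\,t^{1/4}\|V(t)\|_Y .
\]
The linearization of \eqref{barW} is the operator
\[
\LL V=\DD_0\big(F(\bar Z,Z_V)+F(Z_V,\bar Z)\big).
\]

\begin{lemma}\label{lem_L}
There is $\kappa\in(0,1/8)$ such that $\mathrm{Id}-\LL$ has a nontrivial kernel
in $X_T$, and a right inverse $\mathcal G$ whose norm is independent of $T$.
\end{lemma}

\begin{proof}
By scaling we may take $T=1$. Let $V_*$ be the mode \eqref{mode} from
Proposition~\ref{prop_inst}, in the original variables. Since $v\in L^4$ and
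$n\in L^1\cap L^2$, we have $V_*\in X_1$ for $\kappa\le\la$. Its velocity
satisfies Duhamel's formula by \eqref{lin_v}. Its concentration does so by
\eqref{lin_n}, because $\|n'(t)\|_1=Ct^\la\to0$. Hence $\LL V_*=V_*$.

For the right inverse, define
\[
\Theta_t(u,c)=\big(\sqrt t\,u(\sqrt t\,\cdot),\,t\,c(\sqrt t\,\cdot)\big),
\qquad w(s)=\Theta_{e^s}V(e^s),\quad s\le0 .
\]
Then $\|V\|_{X_1}=\sup_se^{-\kappa s}\|w(s)\|_Y$. By self-similarity, $\LL$
becomes the convolution $w\mapsto\int_0^\infty k(\sigma)w(\cdot-\sigma)d\sigma$,
where
\[
k(\sigma)w=\Theta_{e^\sigma}S_0(e^\sigma-1)
\divv\big(F(\bar Z(1),Z_w)+F(Z_w,\bar Z(1))\big).
\]
The norm of $k(\sigma)$ on $Y$ is at most $Ce^{\sigma/4}(e^\sigma-1)^{-3/4}$,
which is integrable.

Each $k(\sigma)$ is compact. To see this, approximate $\bar Z(1)$ in
$Y\times L^4$ by compactly supported functions. The fluxes then have a fixed
compact support, and the kernel of $S_0(e^\sigma-1)\divv$ is smooth and
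$O(|x|^{-3})$. Since $\Theta$ is strongly continuous, compactness also shows
that $k$ is norm-continuous on $(0,\infty)$.

The Laplace transform $\hat k(p)$ is thus compact and holomorphic for
$\operatorname{Re}p>0$, and it tends to zero as $\operatorname{Re}p\to\infty$.
By the analytic Fredholm theorem, $\mathrm{Id}-\hat k(p)$ is invertible outside
a countable set. Choose $0<\kappa<\min\{\la,1/8\}$ such that the line
$\operatorname{Re}p=\kappa$ avoids this set.

We now use the operator-valued Wiener lemma \cite{BP}: if $k_1$ is an integrable
function on $\R$ with values in a unital Banach algebra, and
$\mathrm{Id}-\hat k_1(i\omega)$ is invertible for all real $\omega$, then
$\delta_0-k_1$ has a convolution inverse $\delta_0+k_2$ with $k_2$ integrable.
Apply it to $k_1=e^{-\kappa\sigma}k(\sigma)1_{\{\sigma>0\}}$. Given a right-hand
side $f$, extend $e^{-\kappa s}f(s)$ by a constant to $s>0$. Convolve with
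$\delta_0+k_2$, restrict to $s\le0$, and multiply by $e^{\kappa s}$. Since $k_1$
is supported in $[0,\infty)$, this defines a bounded right inverse.
\end{proof}

The next lemma shows that the boundary has little effect near the point charge.
Let $Y_1=L^4\times(L^1\cap L^{4/3})$.

\begin{lemma}\label{lem_comp}
For $0<t\le1$, $F$ supported in $B_d$, and $c\in L^{4/3}(\R^2)^N$,
\begin{gather}
\|(S(t)-S_0(t))\divv F\|_{Y_1}\le Ct^{-1/4}\|F\|_{L^2\times L^1},
\label{c1}\\
\|(S(t)-S_0(t))\bar W^0\|_{Y_1}\le Ct,\label{c2}\\
\|(E-E_0)c\|_{L^\infty(B_d)}\le C\|c\|_{4/3},\qquad
\|(E-E_0)\bar c(t)\|_4\le C .\label{c3}
\end{gather}
\end{lemma}

\begin{proof}
By density we may take $F$ smooth. Let $\chi\in C_0^\infty(B_{3d})$ equal $1$ on
$B_{2d}$.

Let $f$ be a concentration component of $S_0(t)\divv F$. Outside $B_{2d}$, the
Gaussian kernel bounds $f$ and $\nabla f$ in $L^1\cap L^\infty$ by
$Ct\|F\|_{L^2\times L^1}$. The function $\chi f$ solves the Neumann heat
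equation with the same initial value and with source
$-D_i(2\nabla\chi\cdot\nabla f+f\Delta\chi)$. This proves the concentration part
of \eqref{c1}. The same argument gives \eqref{c2}.

The velocity component of $S_0(t)\divv F$ is $\nabla^\perp q$, where
$q=e^{t\Delta}\Delta^{-1}\curl\divv F$. For $|x|\ge2d$ and $t\ge0$ we have
$|\nabla^jq|\le C_j|x|^{-2-j}\|F\|_2$. The field $\nabla^\perp(\chi q)$ solves
the Stokes equations in $\Omega$, with force
$-\nabla^\perp(2\nabla\chi\cdot\nabla q+q\Delta\chi)$. Since $\nabla^\perp q(0)$
differs from $\divv F$ by a gradient, its initial value is
\[
P\divv F-P\nabla^\perp\big((1-\chi)q(0)\big),
\]
where $P$ is the projection of $\Omega$. The force and the last term are bounded
in $L^2$ by $C\|F\|_2$. Now use $\|e^{-tA}\|_{L^2\to L^4}\le Ct^{-1/4}$ and
$\|\nabla^\perp((1-\chi)q)\|_4\le C\|F\|_2$. This completes the proof of
\eqref{c1}.

The field $(E-E_0)c$ is harmonic in $\Omega$, with $L^4$-norm at most
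$C\|c\|_{4/3}$. The mean value property gives the first bound in \eqref{c3}. For
the second, let $\bar\phi$ be the potential of $\bar e$ that vanishes at a fixed
point of $\pa\Omega$. It is bounded in $C^2$ near $\pa\Omega$, uniformly in $t$.
So in $\Omega$, $(E-E_0)\bar c$ is the gradient of a harmonic function with Robin
data bounded in $C^1(\pa\Omega)$. Outside $\Omega$ use \eqref{barZ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_non}]
\emph{Construction of mild solutions.} Write $W^0=\bar W^0+W^r$ with
$W^r=(u^0,c^r)$, and seek the zero extension of a mild solution in the form
$W=\bar W+V$. Then $Z=\bar Z+Z_V+Z'$, where $Z'=(0,0,e_0+e_V)$ and
\[
e_0=\nabla\phi_1+(E-E_0)\bar c,\qquad e_V=(E-E_0)c_V .
\]
Subtracting \eqref{barW} from \eqref{mild}, we obtain the equivalent equation
\begin{equation}\label{V}
(\mathrm{Id}-\LL)V=\RR(V):=SW^r+(S-S_0)\bar W^0+(\DD-\DD_0)F_1+\DD F_2+\DD F_3,
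\end{equation}
with
\begin{align*}
F_1&=F(\bar Z,\bar Z)+F(\bar Z,Z_V)+F(Z_V,\bar Z),\\
F_2&=F(\bar Z,Z')+F(Z',\bar Z),\qquad F_3=F(Z_V+Z',Z_V+Z').
\end{align*}
Let $\|V\|_{X_T}\le r\le1$. We estimate the terms using \eqref{barZ} and
Lemma~\ref{lem_comp}, measuring fluxes in $L^2\times L^1$.
\begin{enumerate}
\item The first two terms of $\RR(V)$ are bounded in $Y$.
\item The part of $F_1$ outside $B_d$ is $O(t^{-1/4})$. The part inside $B_d$ is
$O(t^{-1/2})$, so by \eqref{c1} its contribution to $(\DD-\DD_0)F_1$ is
$O(t^{1/4})$ in $Y_1$.
\item Since $\|e_0\|_4\le C$, the terms of $F_2$ containing $e_0$ are
$O(t^{-1/4})$. So are the terms containing $e_V$, outside $B_d$. Inside $B_d$
the latter are at most
\[
C\|e_V\|_{L^\infty(B_d)}\big(\|\bar c\|_1+\|\bar e\|_{L^2(B_d)}\big)
\le Ct^{-3/8}.
\]
\item The flux $F_3$ is at most $C+Cr^2(t/T)^{2\kappa}t^{-1/2}$.
\end{enumerate}
Now apply \eqref{duh} and recall that $\kappa<1/8$. Differences are estimated in
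the same way, since $F_1$ and $F_2$ are affine in $V$ and $F_3$ is quadratic. On
the ball of radius $r$ in $X_T$ we obtain
\begin{align*}
\|\RR(V)\|_{X_T}&\le C(T^{1/8}+r^2),\\
\|\RR(V)-\RR(\tilde V)\|_{X_T}&\le C(T^{1/8}+r)\|V-\tilde V\|_{X_T}.
\end{align*}

Choose first $r$ and then $T$ small, and normalize $\|V_*\|_{X_T}=1$. For every
$\vartheta\in[-r/2,r/2]$ the map
\[
V\mapsto\vartheta V_*+\mathcal G\RR(V)
\]
is a contraction of the ball. Its fixed point $V_\vartheta$ solves \eqref{V}.
Thus $W_\vartheta=\bar W+V_\vartheta$ vanishes outside $\Omega$ and is a mild
solution with data $W^0$. These solutions are pairwise distinct, because
$\vartheta V_*=V_\vartheta-\mathcal G\RR(V_\vartheta)$.

\emph{Nonnegativity.} Let $W=W_\vartheta$. By \eqref{V}, the estimates above and
the $L^1$-part of \eqref{duh},
\[
\|c_i(t)-\bar c_i(t)-e^{tD_i\Delta}c_i^r\|_1\to0\qquad(t\to0).
\]
Here the contribution of $\LL V$ is $O((t/T)^\kappa)$. Both subtracted functions
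are nonnegative, so the negative part satisfies $\|c_i^-(t)\|_1\to0$.

On $[t_0,T]$ with $t_0>0$, the function $c_i$ is a mild solution of a linear
no-flux equation with drift in $L^\infty(t_0,T;L^4)$. Such solutions are unique
and depend continuously on their initial values in $L^{4/3}$. For initial values
in $L^2$ they coincide with the variational solutions, which preserve sign and
mass. By density, the solution operator preserves sign and mass on $L^{4/3}$.
Hence $\|c_i^-(t)\|_1\le\|c_i^-(t_0)\|_1$. Letting $t_0\to0$ gives $c_i\ge0$.

\emph{Regularity and continuation.} For $t_0\in(0,T)$, the value $W(t_0)$ is an
atom-free datum in $L^2_\sigma\times\MM_+$. The global solution starting from it
satisfies \eqref{small}, by the proof of Theorem~\ref{thm_uni}. So does
$W(t_0+\cdot)$, which is bounded in $Y$. By Lemma~\ref{lem_kato} the two
coincide. Hence each $W_\vartheta$ is strong for positive times and extends to
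a solution in the sense of Definition~\ref{def}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abdo} E.~Abdo. Generalized logarithmic Sobolev inequalities on bounded
domains and exponential decay to Boltzmann states for
Nernst-Planck-Navier-Stokes systems. arXiv:2610.24756, 2026.

\bibitem{ABC} D.~Albritton, E.~Bru\'e, and M.~Colombo. Non-uniqueness of Leray
solutions of the forced Navier-Stokes equations. \emph{Ann. of Math.},
196:415--455, 2022.

\bibitem{ABC2} D.~Albritton, E.~Bru\'e, and M.~Colombo. Gluing non-unique
Navier-Stokes solutions. \emph{Ann. PDE}, 9, Paper No.~17, 2023.

\bibitem{AM} P.~Atten and R.~Moreau. Stabilit\'e \'electrohydrodynamique des
liquides isolants soumis \`a une injection unipolaire. \emph{J. M\'ecanique},
11:471--520, 1972.

\bibitem{BM} J.~Bedrossian and N.~Masmoudi. Existence, uniqueness and Lipschitz
dependence for Patlak-Keller-Segel and Navier-Stokes in $\R^2$ with
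measure-valued initial data. \emph{Arch. Ration. Mech. Anal.}, 214:717--801,
2014.

\bibitem{BP} S.~Bochner and R.S.~Phillips. Absolutely convergent Fourier
expansions for non-commutative normed rings. \emph{Ann. of Math.}, 43:409--418,
1942.

\bibitem{BFS} D.~Bothe, A.~Fischer, and J.~Saal. Global well-posedness and
stability of electrokinetic flows. \emph{SIAM J. Math. Anal.}, 46:1263--1316,
2014. arXiv:1206.1457.

\bibitem{CL} Y.S.~Choi and R.~Lui. Multi-dimensional electrochemistry model.
\emph{Arch. Ration. Mech. Anal.}, 130:315--342, 1995.

\bibitem{CI} P.~Constantin and M.~Ignatova. On the Nernst-Planck-Navier-Stokes
system. \emph{Arch. Ration. Mech. Anal.}, 232:1379--1428, 2019.

\bibitem{CIL} P.~Constantin, M.~Ignatova, and F.-N.~Lee.
Nernst-Planck-Navier-Stokes systems far from equilibrium. \emph{Arch. Ration.
Mech. Anal.}, 240:1147--1168, 2021.

\bibitem{DL} C.~Deng and C.~Li. Endpoint bilinear estimates and applications to
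the two-dimensional Poisson-Nernst-Planck system. \emph{Nonlinearity},
26:2993--3009, 2013.

\bibitem{GG} I.~Gallagher and T.~Gallay. Uniqueness for the two-dimensional
Navier-Stokes equation with a measure as initial vorticity. \emph{Math. Ann.},
332:287--327, 2005.

\bibitem{GMO} Y.~Giga, T.~Miyakawa, and H.~Osada. Two-dimensional Navier-Stokes
flow with measures as initial vorticity. \emph{Arch. Ration. Mech. Anal.},
104:223--250, 1988.

\bibitem{GV} T.~Goudon and A.~Vasseur. Regularity analysis for systems of
reaction-diffusion equations. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.},
43:117--142, 2010.

\bibitem{HS} R.~Holley and D.~Stroock. Logarithmic Sobolev inequalities and
stochastic Ising models. \emph{J. Stat. Phys.}, 46:1159--1194, 1987.

\bibitem{JS} H.~Jia and V.~\v Sver\'ak. Are the incompressible 3d Navier-Stokes
equations locally ill-posed in the natural energy space? \emph{J. Funct. Anal.},
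268:3734--3766, 2015.

\bibitem{JNS} A.~J\"ungel, T.T.~Nguyen, and Z.~Sun. Weak-weak stability for
multi-species nonlocal cross-diffusion systems with endpoint Lorentz kernels.
arXiv:2611.28932, 2026.

\bibitem{Kato} T.~Kato. The Navier-Stokes equation for an incompressible fluid
in $\R^2$ with a measure as the initial vorticity. \emph{Differential Integral
Equations}, 7:949--966, 1994.

\bibitem{Lee} F.-N.~Lee. Global regularity for Nernst-Planck-Navier-Stokes
systems with mixed boundary conditions. arXiv:2106.01569, 2021.

\bibitem{LP} E.~Luongo and U.~Pappalettera. Spectral instability and
non-uniqueness for the Keller-Segel system. arXiv:2605.13592, 2026.

\bibitem{NSS} T.~Nagai, T.~Senba, and T.~Suzuki. Chemotactic collapse in a
parabolic system of mathematical biology. \emph{Hiroshima Math. J.},
30:463--497, 2000.

\bibitem{Schmuck} M.~Schmuck. Analysis of the
Navier-Stokes-Nernst-Planck-Poisson system. \emph{Math. Models Methods Appl.
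Sci.}, 19:993--1014, 2009.

\bibitem{Schonbek} M.E.~Schonbek. $L^2$ decay for weak solutions of the
Navier-Stokes equations. \emph{Arch. Ration. Mech. Anal.}, 88:209--222, 1985.

\bibitem{Sohr} H.~Sohr. \emph{The Navier-Stokes Equations: An Elementary
Functional Analytic Approach}. Birkh\"auser, 2001.

\bibitem{Vishik} M.~Vishik. Instability and non-uniqueness in the Cauchy problem
for the Euler equations of an ideal incompressible fluid. Part I.
arXiv:1805.09426, 2018.

\bibitem{Winkler} M.~Winkler. Aggregation vs.\ global diffusive behavior in the
higher-dimensional Keller-Segel model. \emph{J. Differential Equations},
248:2889--2905, 2010.

\end{thebibliography}

\end{document}
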